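\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mmh}{\textsc{Minmax-Hypergraph-$k$-Partition}}
\newcommand{\enum}{\textsc{Enum-MinMax-Hypergraph-$k$-Partition}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Nearly tight bounds on the number of optimum cut-sets\\ for minmax hypergraph $k$-partitioning for fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mmh, the vertices of a hypergraph with positive hyperedge costs must be split into $k$ non-empty parts so that the largest cut value of a part is minimum. The hyperedges crossing an optimum partition form a minmax-$k$-cut-set. Beideman, Chandrasekaran, and Wang proved that an $n$-vertex hypergraph has $O(n^{4k^2-2k})$ minmax-$k$-cut-sets. They left open whether the exponent has to be quadratic in $k$ when $k$ is fixed and $n$ grows.

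We determine the exponent up to an additive $k-1$. For every fixed $k\ge3$ there are at most $n^{\binom k2+o(1)}$ minmax-$k$-cut-sets, and there can be $\Omega(n^{\binom{k-1}2})$ of them. We enumerate them deterministically in time $O(n^{\binom k2+2k+2}p)$, where $p$ is the size of the hypergraph. We also construct connected graphs with $n^{k^2/3-O(k)}$ minmax-$k$-cut-sets.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a hypergraph with costs $c:E\to\mathbb{R}_{>0}$, and let $k$ be a fixed integer. For $U\subseteq V$, the \emph{cut-set} $\delta(U)$ consists of the hyperedges that meet both $U$ and $\ol U:=V\sm U$, and $d(U):=c(\delta(U))$ is the \emph{cut value}. A \emph{$k$-partition} is a partition $(V_1,\dots,V_k)$ of $V$ into non-empty parts. Its \emph{$k$-cut-set} is $\bigcup_i\delta(V_i)$. The problem \mmh\ asks for a $k$-partition minimizing $\max_i d(V_i)$. We denote the optimum value by $\OPT$.

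\mypara{The Enumeration Problem.}
A single hyperedge containing every vertex makes all $k$-partitions optimum, so optimum partitions cannot be listed in polynomial time. One lists their $k$-cut-sets instead. These are called \emph{minmax-$k$-cut-sets}, and listing them is the problem \enum. Write $n:=|V|$ and $p:=\sum_{e\in E}|e|$. Beideman, Chandrasekaran, and Wang \cite{BCW} showed that there are $O(n^{4k^2-2k})$ minmax-$k$-cut-sets and listed them in time $O(n^{4k^2-2k+1}p)$. Their example with $n^{\Omega(k^2)}$ solutions has $n=k(k-1)$, and they note that they know of no such example for fixed $k$ and arbitrary $n$. For that regime, a cycle gives only $\binom nk$.

\subsection{Results}

Hidden constants depend only on $k$ and $\varepsilon$. Our first result lowers the leading term of both exponents from $4k^2$ to $k^2/2$.

\begin{theorem}\label{thm:upper}
Fix $k\ge3$. For every $\varepsilon>0$, an $n$-vertex hypergraph has $O(n^{\binom k2+\varepsilon})$ minmax-$k$-cut-sets. Moreover, \enum\ can be solved deterministically in time $O(n^{\binom k2+2k+2}p)$.
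\end{theorem}

For $k=3$ the bound on the count drops from $n^{30}$ to $n^{3+o(1)}$, and the cycle shows that the exponent $3$ is exact. For larger $k$, the next result shows that the leading term $k^2/2$ is optimal, both for the count and for the run-time. Its last part supplies the graph example that was missing in \cite{BCW}.

\begin{theorem}\label{thm:lower}
Fix $k\ge4$ and let $n$ be sufficiently large.
\begin{enumerate}[(i)]
\item Some $n$-vertex hypergraph has $\Omega(n^{\binom{k-1}2})$ minmax-$k$-cut-sets.
\item If $k\ge16$ is even, the exponent in (i) can be increased by $\lfloor(k-16)/32\rfloor$.
\item Some connected $n$-vertex graph has $n^{k^2/3-O(k)}$ minmax-$k$-cut-sets.
\end{enumerate}
\end{theorem}

Thus the true exponent lies between $\binom{k-1}2$ and $\binom k2$. We do not determine it exactly for $k\ge4$. Part (ii) disproves the natural guess that it equals $\binom{k-1}2$ for all large $k$.

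\subsection{Technical overview and main structural result}

\mypara{Notation.}
Fix a threshold $\lambda>0$. A set $U$ is \emph{light} if $d(U)<\lambda$. The threshold is \emph{admissible} if no $k$-partition consists of light parts, that is, if $\lambda\le\OPT$. Let
\[
\C:=\{\delta(U):\ \emptyset\ne U\subsetneq V,\ d(U)\le\lambda\}.
\]

The algorithm of \cite{BCW} builds a list of $O(n^{4k-2})$ possible parts and tries all $k$-tuples from it. We improve both steps. First, the list can be much shorter.

\begin{theorem}\label{thm:single}
If $k\ge3$ and $\lambda$ is admissible, then $|\C|=O(n^{k-1}\log^2n)$.
\end{theorem}

A star with $\lambda=k-1$ shows that the exponent $k-1$ is optimal. To prove the theorem, we encode a cut by one vertex from each of several light pieces whose removal lowers its value. There are few pieces, since otherwise they would form a $k$-partition with light parts. Most of the work goes into ties between cuts.

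Second, a hyperedge that crosses a partition lies in the cut-sets of at least two parts. Whenever a hyperedge is rare in all $k$ lists, branching on it shrinks two lists at once. This replaces $|\C|^k$ by roughly $|\C|^{k/2}$. When no hyperedge is rare, we branch in the same way on pairs of vertices. Cut-sets whose removal leaves many components need extra care, because they do not determine the corresponding part.

\mypara{Organization.}
Section~\ref{sec:single} proves Theorem~\ref{thm:single}, and Section~\ref{sec:rich} studies cut-sets with many components. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:algo} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open questions.

\subsection{Related work}

\mypara{Minmax partitioning.}
Chandrasekaran and Chekuri \cite{CC} gave the first polynomial-time algorithm for \mmh\ with fixed $k$, by uncrossing terminal cuts. Chandrasekaran and Wang \cite{CW} studied the parameterized complexity of the graph case. For $k=2$, the number of optimum cut-sets is at most $\binom n2$ \cite{CX}.

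\mypara{Approximate minimum $k$-cuts.}
In a graph, an optimum minmax partition is a $(k/2)$-approximate minimum $k$-cut. Gupta, Harris, Lee, and Li \cite{GHLL} bounded the number of $\alpha$-approximate minimum $k$-cuts by $O(n^{\alpha k})$, and Cong and Xu \cite{CongXu} sharpened this to $O(n^{\lfloor\alpha k\rfloor})$. This gives $O(n^{k^2/2})$ minmax-$k$-cut-sets in graphs. The argument does not extend to hypergraphs, which can have exponentially many $2$-approximate minimum cut-sets \cite{BCW}.

\mypara{Techniques.}
Encoding cuts by terminals follows \cite{CC,BCWa,BCW}. Bounding the number of small cuts by turning a regular subfamily into a cheap $k$-partition is an idea from \cite{GHLL}. Our branching rule is in the spirit of Shearer's inequality \cite{CGFS} and of worst-case optimal join algorithms \cite{NPRR}. Lemma~\ref{lem:packing} ends with Dudley's packing argument \cite{Dud}.

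\subsection{Preliminaries}

Until Section~\ref{sec:lower}, we assume that $k\ge3$ and that $\lambda$ is admissible. We use the following theorem. It combines Theorems 1.3 and 1.4 in the arXiv version of \cite{BCW}, the first of which is due to \cite{BCWa}.\footnote{They are stated for unit costs with parallel hyperedges. Arbitrary positive costs can be replaced by integer costs that preserve all comparisons between costs of hyperedge sets.} An \emph{$(S,T)$-terminal cut} is a set that contains $S$ and avoids $T$.

\begin{theorem}[\cite{BCWa,BCW}]\label{thm:terminals}
Let $\emptyset\ne U\subsetneq V$, and suppose that $d(U)$ is at most the minimum cost of a $k$-cut-set. Then there are non-empty sets $S(U)\subseteq U$ and $T(U)\subseteq\ol U$, each of size at most $2k-1$, such that every minimum $(S(U),T(U))$-terminal cut has cut-set $\delta(U)$.
\end{theorem}

Every $k$-cut-set has cost at least $\OPT\ge\lambda$, so the theorem applies whenever $d(U)\le\lambda$. It implies:
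\begin{itemize}
\item[(T)] If $S(U)\subseteq U'\subseteq V\sm T(U)$ and $d(U')\le d(U)$, then $\delta(U')=\delta(U)$.
\end{itemize}

The function $d$ is symmetric, submodular, and posimodular. The last property means that $d(A\sm B)+d(B\sm A)\le d(A)+d(B)$. It holds for each hyperedge separately, and therefore:
\begin{itemize}
\item[(P)] If posimodularity holds with equality for $A$ and $B$, then every hyperedge in $\delta(A)\cap\delta(B)$ meets both $A\sm B$ and $B\sm A$.
\end{itemize}
For $D,Y\subseteq Z$, submodularity gives the first inequality below and posimodularity gives the other two:
\begin{align}
d(Y)-d(Y\sm D)&\ge d(Z\sm(D\sm Y))-d(Z\sm D),\label{eq:1}\\
d(D\sm Y)+d(Y\sm D)&\le d(Z\sm D)+d(Z\sm Y),\label{eq:2}\\
d(D)+d(Z\sm Y)&\le d(Y)+d(Z\sm D)\qquad\text{if }D\subseteq Y.\label{eq:3}
\end{align}

A set $D\subseteq Z$ \emph{lowers} $Z$ if $d(Z\sm D)<d(Z)$. It is \emph{removable} from $Z$ if $d(Z\sm D)\le d(Z\sm D')$ for all $D'\subsetneq D$. It is \emph{strictly removable} if it is non-empty and all these inequalities are strict. We use two facts.
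\begin{itemize}
\item[(R1)] If $D$ is removable from $Z$ and $Y\subseteq Z$, then $d(Y\sm D)\le d(Y)$, and $D\cap Y$ is removable from $Y$. The inequality is strict if $D$ is strictly removable and meets $Y$.
\item[(R2)] Let $\emptyset\ne Y\subseteq Z$. If $d(Z\sm Y)\le d(Z)$, then $Y$ contains a non-empty set $D$ that is removable from $Z$ and has $d(D)\le d(Y)$. If some subset of $Y$ lowers $Z$, then there is such a set $D$ that is strictly removable.
\end{itemize}
Fact (R1) follows from \eqref{eq:1}. For (R2), take an inclusion-wise minimal minimizer of $d(Z\sm D)$ among the non-empty sets $D\subseteq Y$, and apply \eqref{eq:3}.

\section{Proof of Theorem \ref{thm:single}}\label{sec:single}

We first bound the number of pieces that can be peeled from a cut. We then show that few cuts are consistent with a given encoding, and finally count the encodings.

\subsection{Peelings}

Let $d(U)\le\lambda$, and fix two \emph{roots} $x_0$ and $r$ on opposite sides of the cut $(U,\ol U)$. A \emph{peeling} of $U$ is a sequence $(D_j,x_j)_{j=1}^m$ in which each $D_j$ is light, is removable from $U$ or from $\ol U$, contains $x_j$, and contains none of $r,x_0,\dots,x_{j-1}$. The peeling is \emph{strict} if every $D_j$ is strictly removable.

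\begin{lemma}\label{lem:peel}
A light set has no peeling of length $k-2$. If $k\ge4$, then every strict peeling has length at most $k-2$, and one of length $k-2$ takes all its sets from the same side.
\end{lemma}

\begin{proof}
The $m$ sets $D_j\sm\bigcup_{l>j}D_l$, together with $U\sm\bigcup_jD_j$ and $\ol U\sm\bigcup_jD_j$, form an $(m+2)$-partition. By (R1), the first $m$ parts are light. Each of the last two has cut value at most $d(U)$, and strictly less if a strictly removable set was taken from its side. Hence $m=k-2$ is impossible if $U$ is light, or if the peeling is strict and uses both sides.

Now let $k\ge4$ and consider a strict peeling of length $k-1$. If it uses both sides, then so does some subsequence of length $k-2$. If it uses only the side $Z$, then $(D_j\sm D_{k-1},x_j)_{j=1}^{k-2}$ is a peeling of the light set $Z\sm D_{k-1}$, by (R1). Both cases have been excluded.
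\end{proof}

\subsection{Cuts with the same encoding}

For each $F\in\C$, choose a smallest non-empty set with cut-set $F$. Let $\cU_s$ consist of the chosen sets of size $s$. We have $s\le n/2$, and:
\begin{itemize}
\item[(M)] No non-empty set of size less than $s$ has the same cut-set as a member of $\cU_s$.
\end{itemize}
A \emph{class} is a subfamily of $\cU_s$, together with a set $X\subseteq V$ containing $x_0$ and $r$, that satisfies two conditions. First, all members have the same intersection with $X$, which contains $x_0$ and not $r$. Second:
\begin{itemize}
\item[(N)] No light set disjoint from $X$ is strictly removable from a member or from its complement.
\end{itemize}
A \emph{plateau} of a member $U$ is a non-empty set $H\subseteq U\sm X$ such that $d(H)\le\lambda$, $d(U\sm H)=d(U)$, and no subset of $H$ lowers $U$.

\begin{lemma}\label{lem:class}
A class has $O(1)$ members if one of the following holds.
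\begin{enumerate}[(a)]
\item For any two members $U$ and $U'$, one of $U\sm U'$ and $U'\sm U$ is light.
\item There is a vertex $y$ such that each member either has no plateau or has an inclusion-wise minimal plateau containing $y$.
\end{enumerate}
\end{lemma}

For distinct members $U$ and $U'$, the set $U\sm U'$ is non-empty, avoids $X$, and has size less than $s$. Call the ordered pair $(U,U')$ \emph{flat} if no subset of $U\sm U'$ lowers $U$ or $\ol{U'}$. Submodularity then forces $d(U\cap U')=d(U)$ and $d(U\cup U')=d(U')$, so $U\sm U'$ is removable from both $U$ and $\ol{U'}$. By (N) and (R2), the pair is flat whenever $U\sm U'$ is light.

Call the pair \emph{tight} if neither difference is light. By posimodularity, $U$, $U'$, and both differences then have cut value exactly $\lambda$, so (P) applies. We also have:
\begin{itemize}
\item[(F)] Let the pair be tight, and let $Z\in\{U,\ol{U'}\}$. If some subset of $A:=U\sm U'$ lowers $Z$, then $A$ lowers $Z$, is removable from $Z$, and contains a strictly removable set that is not light.
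\end{itemize}
To see this, take an inclusion-wise minimal $D\subseteq A$ minimizing $d(Z\sm D)$. It is strictly removable, so $d(D)\ge\lambda=d(A)$ by (N). Now \eqref{eq:3} gives $d(Z\sm A)\le d(Z\sm D)$.

The next three claims exclude large subfamilies in which all pairs behave alike. A sequence of distinct members is \emph{flat} if $(U^a,U^b)$ is flat for all $a<b$. \emph{Markers} for a sequence $U^1,\dots,U^\ell$ are vertices $z_1,\dots,z_{\ell-1}$ such that $z_a\in U^b$ if and only if $b\le a$.

\begin{claim}\label{cl:flat}
For every $\ell$, every sufficiently long flat sequence has a subsequence of length $\ell$ with markers. In a flat sequence $U^1,\dots,U^\ell$ with markers, a light subset of $U^1\sm U^\ell$ contains at most $k-2$ markers.
\end{claim}

\begin{proof}
We may assume that $\ell\ge4k$. For $a<b$, flatness, (M), and (T) show that $S(U^a)$ meets $U^a\sm U^b$. Apply Ramsey's theorem, first to the choice of this vertex of $S(U^a)$ and then to its membership in earlier sets. We obtain a subsequence $U^1,\dots,U^\ell$ and vertices $z_a\in U^a$, for $a<\ell$, that lie in no later set. Moreover, either they are markers, or each $z_a$ lies in $U^a$ only. We show that the second case is impossible.

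Let $Z:=\ol{U^\ell}$. The sets $D_a:=U^a\sm U^\ell$ are removable from $Z$, and $z_a$ lies in $D_a$ only. Let $Q:=Z\sm(D_1\cup\dots\cup D_{2k})$. By (R1), $d(Q)\le\lambda$.

Suppose that $Q$ is light. For distinct $a,b\in\{2k+1,\dots,\ell-1\}$, (R1) and \eqref{eq:2} show that $(Q\cap D_a)\sm D_b$ or $(Q\cap D_b)\sm D_a$ is light. By averaging, there is an index $b$ such that $(Q\cap D_a)\sm D_b$ is light for $k-2$ values of $a$. These sets and their vertices $z_a$ form a peeling of the light set $Q\sm D_b$, contrary to Lemma~\ref{lem:peel}.

Hence $d(Q)=\lambda$. For $a\le2k$, let $H_a:=D_a\sm\bigcup_{b\le2k,\,b\ne a}D_b$. These sets are disjoint and non-empty, and $d(Q\cup H_a)\le\lambda$ by (R1). One of them avoids $T(Q)$, and for it $\delta(Q\cup H_a)=\delta(Q)$ by (T). Thus every hyperedge in $\delta(H_a)$ meets $Q$, which is disjoint from $U^a$. It follows that $\delta(U^a\sm H_a)\subseteq\delta(U^a)$. By flatness $H_a$ does not lower $U^a$, so these two cut-sets are equal. This contradicts (M).

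For the second statement, let $Y\subseteq U^1\sm U^\ell$ be light and let $1<b<\ell$. Then $Y\cap U^b=Y\sm(U^1\sm U^b)$ and $Y\sm U^b=Y\sm(U^b\sm U^\ell)$ are light, by (R1) applied in $U^1$ and in $\ol{U^\ell}$. The sets $U^2,\dots,U^{\ell-1}$ separate any two markers. So if $Y$ contains $k-1$ markers, repeated splitting divides it into $k-1$ non-empty light sets. Together with $\ol Y$, they contradict admissibility.
\end{proof}

\begin{claim}\label{cl:corner}
Consider a subfamily in which all pairs are tight. If all pairwise intersections are light, or all pairwise unions are light, then it has $O(1)$ members.
\end{claim}

\begin{proof}
We treat intersections. The proof uses only tightness, (N), and the fact from (M) that a difference of two members never has the cut-set of a member. Complementing all members preserves these properties, so the case of unions follows.

Let $U,U',U''$ be distinct members. By (F), $A':=U\sm U'$ and $A'':=U\sm U''$ are removable from $U$, and $A''$ contains a strictly removable set $D$ that is not light. If $A'$ avoided $D$, then \eqref{eq:2} would give $d(A')+d(D)<2\lambda$. So $A'$ meets $D$, and (R1) yields
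\begin{equation}\label{eq:triple}
d((U\cap U'')\sm U')=d(A'\sm A'')\le d(A'\sm D)<\lambda.
\end{equation}

We next show that among any $N$ members, with $N$ large, some vertex lies in $\Omega(\sqrt N)$ of them but not in all of them. Fix one member $U$, and put $A_b:=U\sm U^b$ for the other members $U^b$. There are two cases.

Suppose first that $\Omega(\sqrt N)$ of the sets $A_b$ have the same cut-set. This cut-set has cost $\lambda$ and differs from $\delta(U)$, so it omits some $e\in\delta(U)$. Then $e$ avoids each of these sets $A_b$. Hence $e$ meets $U^b$, and $e\notin\delta(U^b)$ by (P), so $e\subseteq U^b$. Any vertex of $e\sm U$ is as required.

Otherwise, $\Omega(\sqrt N)$ of the sets $A_b$ have distinct cut-sets. For two of them, $A_a\cup A_b$ is not light, by (N) and (R2). Submodularity gives $d(A_a\cap A_b)\le\lambda$. The cut-set of $A_a\cap A_b$ differs from that of one of the two sets, say $A_a$. By (T), $S(A_a)$ meets $A_a\sm A_b\subseteq U^b\sm U^a$. Averaging over the pairs gives an index $a$ and a vertex of $S(A_a)$ that lies in $\Omega(\sqrt N)$ members but not in $U^a$.

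Now pass to the members containing this vertex, and repeat. If the subfamily is large, we obtain members $U^1,\dots,U^k$ and vertices $z_1,\dots,z_{k-2}$ with $z_a\notin U^a$ and $z_a\in U^b$ for all $b>a$. The set $Q:=U^{k-1}\cap U^k$ is light. By \eqref{eq:triple} and (R1), $(Q\sm U^a,z_a)_{a=1}^{k-2}$ is a peeling of $Q$. This contradicts Lemma~\ref{lem:peel}.
\end{proof}

\begin{claim}\label{cl:ring}
Under condition (b), a subfamily in which all pairs are tight and are flat in both orders has $O(1)$ members.
\end{claim}

\begin{proof}
Suppose not. Applying Claim~\ref{cl:flat} in both orders gives a sequence $U^1,\dots,U^\ell$, with $\ell=4k-1$, that has markers in both directions. Differences of members are plateaus, so $y$ lies in every member. Let
\[
U:=U^{2k},\qquad B:=(U\cap U^1)\sm U^\ell,\qquad B':=(U\cap U^\ell)\sm U^1.
\]
The sets $B$ and $B'$ are disjoint and avoid $y$. Each contains $2k-1$ markers of one direction. By Claim~\ref{cl:flat}, neither is a union of two light sets, and in particular neither is light.

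By (R1), $d(B)\le d(U\sm U^\ell)=\lambda$. So $d(B)=\lambda$, and likewise $d(B')=\lambda$. The sets $U\cap U^\ell$ and $U\sm U^1$ have cut value $\lambda$, intersection $B'$, and union $U\sm B$. Hence $d(U\sm B)\le\lambda$, and equality holds by flatness. Likewise $d(U\sm B')=\lambda$. A hyperedge of $\delta(U)$ that avoids $B\cup B'$ would violate (P) for $U\sm B$ and $U\sm B'$. Therefore
\begin{equation}\label{eq:meets}
\text{every hyperedge of $\delta(U)$ meets $B\cup B'$.}
\end{equation}

Let $H\ni y$ be a minimal plateau of $U$. Every non-empty $H'\subsetneq H$ has $d(U\sm H')>\lambda$, since otherwise $H'$ would be a plateau by \eqref{eq:3}. By (M), there is a hyperedge $e\in\delta(U)\sm\delta(U\sm H)$, and it satisfies $e\cap U\subseteq H$. By \eqref{eq:meets}, we may assume that $H$ meets $B$. Then $H\cap B$ and $H\sm B$ are non-empty proper subsets of $H$. Inequality \eqref{eq:1} shows that $B\sm H$ is light, so $B\cap H$ is not light. Also
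\[
d(U\sm(H\cup B))\le d(U\sm H)+d(U\sm B)-d(U\sm(H\cap B))<\lambda.
\]

If $H$ avoids $B'$, then \eqref{eq:2} gives $d(H\cup B)+d(B')<2\lambda$. So $H\cup B$ is light and lowers $U$, which contradicts (N) and (R2).

If $H$ meets $B'$, then $B'\cap H$ is not light, by the argument used for $B$. Two applications of submodularity give $d(H\cup B\cup B')\le d(H\cup B)\le d(H)\le\lambda$. By \eqref{eq:meets}, the cut-set of $H\cup B\cup B'$ contains $\delta(U)$, and so it equals $\delta(U)$. This set is a subset of $U\sm X$, which contradicts (M).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
Order the members. For each pair $U^a,U^b$ with $a<b$, at least one of the following holds:
\begin{enumerate}
\item $U^a\sm U^b$ is light, or $U^b\sm U^a$ is light.
\item The pair is tight, and $U^a\cap U^b$ is light or $U^a\cup U^b$ is light.
\item The pair is tight, and neither its intersection nor its union is light. By (F), it is then flat in both orders.
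\end{enumerate}
These are five alternatives. By Ramsey's theorem, a large class has a large subfamily in which the same alternative holds for all pairs. In case 1, after reversing the order if necessary, the sequence is flat. Claim~\ref{cl:flat} then gives a subsequence $U^1,\dots,U^k$ in which the light set $U^1\sm U^k$ contains $k-1$ markers, contrary to the same claim. Case 2 is excluded by Claim~\ref{cl:corner}. Case 3 cannot occur under (a), and is excluded by Claim~\ref{cl:ring} under (b).
\end{proof}

\subsection{Counting the encodings}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We first make a reduction for $k=3$. Suppose that two light sets $A$ and $B$ cross, so that they divide $V$ into four non-empty sets. One of $A\cap B$ and $\ol{A\cup B}$ is light, and one of $A\sm B$ and $B\sm A$ is light. The union of these two light sets is one of $A,B,\ol A,\ol B$, so we get a $3$-partition with light parts. Hence no two light sets cross, and there are $O(n)$ light sets. We may therefore discard the $O(n^2)$ cuts that have a side which is a union of two light sets. The remaining cuts have only empty strict peelings.

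Now let $k\ge3$ and fix $s$. For each $U\in\cU_s$, $x_0\in U$, and $r\notin U$, choose a strict peeling $(D_j,x_j)_{j=1}^m$ that cannot be extended. Put $X:=\{r,x_0,\dots,x_m\}$. We assign weighted \emph{codes}, of total weight $1$, to the triple $(U,x_0,r)$. Every code records the side of each $x_j$.
\begin{itemize}
\item If $m\le k-3$, assign the code $(r,x_0,\dots,x_m,y)$ with weight $1$. Here $y$ is a vertex of a minimal plateau of $U$, or is arbitrary if there is no plateau.
\item If $m=k-2$, then $k\ge4$. For each of the $|D_m|$ possible choices of $x_m\in D_m$, assign the code $(r,x_0,\dots,x_m,|D_m|)$ with weight $1/|D_m|$. By Lemma~\ref{lem:peel}, the peeling cannot be extended for any of these choices.
\end{itemize}
A code contains at most $k$ vertices, so all possible codes together have weight $O(n^k\log n)$. The sets that receive a given code form a class. For codes of the first kind, this class satisfies (b). We check that it satisfies (a) for codes of the second kind.

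By Lemma~\ref{lem:peel}, all the sets $D_j$ come from one side $Z$. The set $L:=Z\sm D_m$ is light and has the peeling $(D_j\sm D_m,x_j)_{j<m}$, of length $k-3$. Let $L'$ and $D'_m$ be the corresponding sets for another member. Then $|L|=|L'|$, and the two sets agree on $X$. Suppose that $L\ne L'$. By posimodularity, we may assume that $L\sm L'$ is light. By submodularity, $d(L\cap L')\le d(L)$ or $d(L\cup L')\le d(L')$. So by (R2), $L\sm L'$ contains a non-empty light set that is removable from $L$ or from $\ol{L'}$. This set extends the peeling of $L$ or of $L'$ to length $k-2$, contrary to Lemma~\ref{lem:peel}. Hence $L=L'$. The differences of the two members are then $D_m\sm D'_m$ and $D'_m\sm D_m$, and one of them is light by posimodularity.

By Lemma~\ref{lem:class}, each code is assigned to $O(1)$ triples. Thus $|\cU_s|\,s(n-s)=O(n^k\log n)$. Summing over $s\le n/2$ proves the theorem.
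\end{proof}

\section{Cut-sets with many components}\label{sec:rich}

The \emph{components} of $F\in\C$ are the vertex sets of the connected components of $G-F$. The cut-set of any union of components is contained in $F$, and no hyperedge of $F$ lies inside a component. Fix $\varepsilon\in(0,1)$ and put
\[
\theta:=\frac12+\frac{\varepsilon}{k^2},\qquad
\eta:=\Big(\theta\Big/\tbinom k2\Big)^{1/(2\theta-1)},\qquad
K:=\lceil3k^2/\eta\rceil+k^3+6k.
\]
We call $F$ \emph{rich} if it has more than $K$ components. Its $4k$ largest components, with ties broken arbitrarily, are then \emph{large}. The others are \emph{small}.

\begin{lemma}\label{lem:rich}
Let $F\in\C$ be rich.
\begin{enumerate}[(i)]
\item We have $c(F)=\lambda$, and each hyperedge of $F$ meets at least one of any $k-1$ components.
\item Every $F'\in\C$ has hyperedges inside fewer than $3k$ components of $F$.
\end{enumerate}
\end{lemma}

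\begin{proof}
Any $k-1$ components and the rest of $V$ form a $k$-partition whose $k$-cut-set is contained in $F$. By admissibility, this $k$-cut-set has cost at least $\lambda$, so it is all of $F$. This proves (i).

For (ii), let $F'=\delta(U)$, and suppose that $U$ splits $3(k-1)$ components of $F$. Divide them into three groups of size $k-1$. For each group and each $Z\in\{U,\ol U\}$, form the $k$-partition consisting of the sets $Z\cap C$, for $C$ in the group, and the rest of $V$. Put $\alpha:=c(F'\sm F)$ and $\beta:=c(F\sm F')$. By (i), $0<\alpha\le\beta$. A hyperedge of $F'\sm F$ lies in one component, so it crosses at most two of the six partitions. A hyperedge of $F\sm F'$ lies in one side of $U$, so it crosses at most three. No hyperedge outside $F\cup F'$ crosses any of them. The six $k$-cut-sets therefore have total cost at most $2\alpha+3\beta+6(\lambda-\beta)<6\lambda$, which contradicts admissibility.
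\end{proof}

A \emph{candidate} is a pair $(F,R)$ with $F\in\C$. Here $R$ is a set of $k-1$ small components if $F$ is rich, and $R=\emptyset$ otherwise. Let $\cL$ be the list of all candidates.

\begin{lemma}\label{lem:cand}
We have $|\cL|=O(n^{k-1}\log^2n)$.
\end{lemma}

\begin{proof}
If $F$ is rich, then $F=\bigcup_{C\in R}\delta(C)$ by Lemma~\ref{lem:rich}(i), so $R$ determines $F$. By Theorem~\ref{thm:single}, it suffices to show that the small components of all rich cut-sets form a laminar family, since there are then at most $2n$ of them.

Let $C$ and $C'$ be small components of $F$ and $F'$ that intersect but are not nested. Since $C$ is connected in $G-F$, it contains a hyperedge $e\in\delta(C')\subseteq F'$. By Lemma~\ref{lem:rich}, all but at most $4k-3$ components of $F'$ meet $e$ and contain no hyperedge of $F$. These components lie inside $C$, and at least two of them are large. Hence $|C|>|C'|$. By symmetry $|C'|>|C|$, a contradiction.
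\end{proof}

Call a $k$-partition \emph{feasible} if all its parts have cut value at most $\lambda$. The next lemma gathers almost all components of each rich cut-set into a designated set of parts.

\begin{lemma}\label{lem:normal}
Every feasible $k$-partition has the same $k$-cut-set as a feasible $k$-partition $(V_1,\dots,V_k)$ with the following property. Write $F_i:=\delta(V_i)$. There is a set $J\subseteq[k]$ such that:
\begin{enumerate}[(i)]
\item the cut-sets $F_j$ with $j\in J$ are distinct, and are exactly the rich ones among $F_1,\dots,F_k$;
\item for each $j\in J$, at most $k-1$ components of $F_j$ are contained in parts $V_i$ with $i\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $J$ to satisfy (i). If (ii) fails for $j$, then some part $V_i$ with $i\notin J$ contains two components of $F_j$. Move one of them, $C$, to $V_j$. At least $k-1$ components stay outside $V_j$, so its cut-set is still $F_j$, by Lemma~\ref{lem:rich}(i). The hyperedges of $\delta(C)$ lie in $F_j$, so they cross the partition both before and after the move. Hence the $k$-cut-set is unchanged. These hyperedges also meet the old $V_j$, so $\delta(V_i\sm C)\subseteq\delta(V_i)$. If this inclusion is proper, the new cut-set has cost less than $\lambda$ and is not rich. Thus feasibility and (i) are preserved. Each move shrinks $\bigcup_{i\notin J}V_i$, so the process ends.
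\end{proof}

Call $B\subseteq V$ \emph{simple} if it is a union of components of some $F\in\C$ and, apart from at most $K$ exceptional components, contains all or none of them. A set \emph{separates} two vertices if it contains exactly one of them.

\begin{lemma}\label{lem:packing}
Fix a probability distribution on simple sets. If any two of $N$ given vertices are separated with probability more than $\eta/k$, then $N=O(1)$.
\end{lemma}

\begin{proof}
Let $t$ be a sufficiently large constant. We first show that no $t$ simple sets $B_1,\dots,B_t$ divide $V$ into $2^t$ non-empty cells. Suppose that they do. Form a $k$-partition from $k-1$ distinct random cells and the rest of $V$.

Let $t_e$ be the number of indices $a$ with $e\in\delta(B_a)$. Then $e$ meets at most $2^{t_e}$ cells, and it never crosses the partition if $t_e=0$. If $0<t_e<t$, then $e$ meets a chosen cell with probability at most
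\[
\min\big\{(k-1)2^{-(t-t_e)},\ 1-4^{-(k-1)}\big\}<t_e/t.
\]
For this inequality, use the second term when $t-t_e<t/4^{k-1}$ and the first term otherwise. So the expected cost of the $k$-cut-set is at most $\frac1t\sum_ad(B_a)\le\lambda$. By admissibility, equality holds throughout. Hence $t_e\in\{0,t\}$ for all $e$, and all the $B_a$ have the same cut-set $F$, of cost $\lambda$. Each $B_a$ is then simple with respect to $F$. All components that are exceptional for no $B_a$ lie in one cell, so there are at most $tK+1<2^t$ cells, a contradiction.

Now draw $u:=\lceil(2k/\eta)\ln N\rceil$ sets independently. With positive probability they separate all $N$ vertices. The vertices then define $N$ distinct subsets of $[u]$, and this family shatters no $t$ indices. The Sauer--Shelah lemma \cite{Sau} gives $N\le(u+1)^t$, so $N=O(1)$.
\end{proof}

\section{Algorithm for \enum}\label{sec:algo}

In this section we prove Theorem~\ref{thm:upper}. We begin with the branching procedure.

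A \emph{box} is a product $\cL_1\times\dots\times\cL_k$ of non-empty lists. Its \emph{weight} is $\prod_i|\cL_i|^\theta$, which is at least $1$. A \emph{test} is a condition that each list item either passes or fails. A test is \emph{settled} in a box if no item fails it, or if more than an $\eta$ fraction of some list fails it.

The procedure \textsc{Split} takes a box and a set of tests. If all tests are settled, it returns the box. Otherwise it picks an unsettled test and recurses on the following boxes, omitting any that has an empty list:
\begin{itemize}
\item the box in which every list keeps only its passing items;
\item for each pair $i<j$, the box in which $\cL_i$ and $\cL_j$ keep only their failing items, and the other lists are unchanged.
\end{itemize}

\begin{lemma}\label{lem:split}
The boxes returned by \textsc{Split} have total weight at most that of the input box. They cover every tuple of the input box in which no test is failed by exactly one entry.
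\end{lemma}

\begin{proof}
The covering property is immediate. Let $q\in(0,\eta]$ be the largest fraction of a list that fails the chosen test. The total weight of the children, divided by that of the parent, is at most
\[
(1-q)^\theta+\tbinom k2q^{2\theta}\le1-\theta q+\tbinom k2\eta^{2\theta-1}q=1.\qedhere
\]
\end{proof}

We now describe the algorithm for a given admissible $\lambda$.

\begin{enumerate}[\bf Step 1.]
\item Run \textsc{Split} on $\cL^k$ with one test for each hyperedge $e$. A candidate $(F,R)$ fails this test if $e\in F$. Perform the remaining steps for each returned box.

\item Call a hyperedge \emph{live} if some candidate in the box fails its test. The connected components of the hypergraph formed by the other hyperedges are called \emph{nodes}. Let $W$ be the set of nodes.

For a candidate $(F,R)$, call a component of $F$ \emph{special} if $F$ is not rich, or if the component is large, belongs to $R$, or contains a live hyperedge. Replace $(F,R)$ in its list by all triples $(F,R,B)$ in which $B$ is a union of components containing all or none of the non-special ones.

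From now on the tests are pairs of nodes, and a triple fails a test if $B$ separates the pair. A \emph{labelling} of a set of nodes, relative to a box, assigns labels from $[k]$ so that any two nodes separated by no triple in the box get the same label.

\item Let $\mathcal W$ be a family of subsets of $W$ such that, for any two disjoint sets of at most $k^3$ nodes each, some member contains the first set and avoids the second. For each $W^*\in\mathcal W$, run \textsc{Split} with the pairs in $W^*$ as tests.

For each returned box, each $J\subseteq[k]$, and each labelling of $W^*$, do the following. Let $T_i$ be the union of the nodes with label $i$. Let $W'$ be the set of nodes $v$ for which there are distinct $j,l\in J$ such that every hyperedge in $\delta(v)$ meets both $T_j$ and $T_l$. If $|W'|\le k^3$, perform Step 4.

\item Run \textsc{Split} on this box with the pairs in $W\sm W'$ as tests. For each returned box, try every labelling of $W\sm W'$ together with every assignment of labels to $W'$. Whenever the result is a feasible $k$-partition, output its $k$-cut-set.
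\end{enumerate}

To construct $\mathcal W$, number the nodes in binary. For every choice of at most $4k^6$ bit positions, include all sets defined by a condition on those bits. Any $2k^3$ nodes are distinguished by that many positions, and $|\mathcal W|=\log^{O(1)}n$.

\begin{claim}\label{cl:count}
The algorithm produces at most $|\cL|^{k\theta}\log^{O(1)}n$ outputs.
\end{claim}

\begin{proof}
Consider a box returned in Step 1 and a rich cut-set $F$. Pick one live hyperedge in each component of $F$ that contains one. Each picked hyperedge belongs to more than an $\eta$ fraction of the candidates in some list. By Lemma~\ref{lem:rich}(ii), each candidate contains fewer than $3k$ picked hyperedges. So at most $3k^2/\eta$ hyperedges are picked, and $F$ has at most $3k^2/\eta+5k\le K$ special components. A cut-set that is not rich also has at most $K$. Hence all the sets $B$ in Step 2 are simple, and that step multiplies the weight by $O(1)$.

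In a box returned in Step 3 or 4, consider the distribution that chooses a uniformly random list and then a uniformly random triple from it. Any two tested nodes are separated either never or with probability more than $\eta/k$. By Lemma~\ref{lem:packing}, the tested nodes fall into $O(1)$ groups within which nothing is separated. So there are $O(1)$ labellings. The claim now follows from Lemma~\ref{lem:split} and the bound on $|\mathcal W|$.
\end{proof}

\begin{claim}\label{cl:correct}
The algorithm outputs exactly the $k$-cut-sets of feasible $k$-partitions.
\end{claim}

\begin{proof}
Every output is checked in Step 4. Conversely, take a feasible partition $(V_1,\dots,V_k)$ and a set $J$ as in Lemma~\ref{lem:normal}. If $F_i$ is rich, choose a set $R_i$ of $k-1$ small components that includes every small component of $F_i$ contained in a part with index outside $J$. Otherwise let $R_i=\emptyset$. No hyperedge lies in exactly one $F_i$, so the tuple $((F_i,R_i))_{i=1}^k$ lies in a box returned in Step 1. In this box each $V_i$ is a union of nodes, and each non-special component is a single node.

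For $i\notin J$, let $B_i:=V_i$. This set is a union of special components of $F_i$. For $j\in J$, let $B_j$ be the union of $V_j$ and all non-special components of $F_j$. Step 2 creates each triple $(F_i,R_i,B_i)$.

The sets $B_i$ may overlap, but only in a few nodes. Let $W_0$ be the set of nodes $v$ with $\delta(v)\subseteq F_j\cap F_l$ for some distinct $j,l\in J$. Such a node is a component of $F_j$. If there were $k-1$ of them for the same pair $j,l$, then Lemma~\ref{lem:rich}(i) would give $F_j\subseteq F_l$, and hence $F_j=F_l$. So $|W_0|\le k^3$.

Now let $v$ be a non-special component of $F_j$ that lies outside $V_j$. By the choice of $R_j$, it lies in $V_l$ for some $l\in J$. Every hyperedge in $\delta(v)$ belongs to $F_j$, so it meets $V_j$ and therefore belongs to $F_l$. Thus $v\in W_0$. We conclude that each $B_i$ agrees with $V_i$ on the nodes outside $W_0$. In particular, no pair of nodes outside $W_0$ is separated by exactly one $B_i$.

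By the choice of $K$, each $F_j$ with $j\in J$ has $k-1$ non-special components outside $W_0$, and these lie in $V_j$. Choose $W^*\in\mathcal W$ that contains these nodes for all $j\in J$ and avoids $W_0$. By Lemma~\ref{lem:split}, our tuple of triples lies in a box returned in Step 3. Our partition induces one of the labellings of $W^*$ for that box. For this labelling, every hyperedge of $F_j$ meets $T_j\subseteq V_j$, by Lemma~\ref{lem:rich}(i). So a hyperedge meets both $T_j$ and $T_l$ if and only if it belongs to $F_j\cap F_l$. Hence $W'=W_0$. Our tuple therefore also lies in a box returned in Step 4, and $(V_1,\dots,V_k)$ is among the partitions tried there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\OPT=0$, which is easy to detect, the only minmax-$k$-cut-set is empty. Otherwise take $\lambda=\OPT$. The feasible partitions are then exactly the optimum ones. Since $(k-1)k\theta=\binom k2+\varepsilon(k-1)/k$, Lemma~\ref{lem:cand} and Claims~\ref{cl:count} and~\ref{cl:correct} give the bound $O(n^{\binom k2+\varepsilon})$.

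For the algorithm, set $\varepsilon=1/2$. Compute a minimum $(S,T)$-terminal cut for every pair of disjoint non-empty sets of size at most $2k-1$. Each computation takes time $O(np)$ \cite{CX}, for a total of $O(n^{4k-1}p)$. By Theorem~\ref{thm:terminals}, the resulting cut-sets include $\C$ for every admissible $\lambda$, and $\OPT$ is one of their costs. Run Steps 1--4 with $\lambda$ equal to each of their positive costs in increasing order, and stop after the first run that produces an output. All values tried are admissible, and the last one is $\OPT$. By Theorem~\ref{thm:single}, there are $O(n^{k-1}\log^2n)$ runs.

It remains to bound the time for one run. Along a branch of \textsc{Split}, a failing step shrinks a list by a factor of at least $1/\eta$, which happens $O(\log n)$ times. A passing step merges two groups of vertices or nodes connected by tests that all items pass, which happens fewer than $n$ times. So the recursion has depth $O(n)$. The boxes at any one depth have total weight at most that of the input box. Each box is processed in time $O(|\cL|(p+n^2))$. One run therefore takes time $|\cL|^{k\theta+1}n^3p\log^{O(1)}n$, including the removal of duplicate outputs. All runs together take time $O(n^{\binom k2+2k+2}p)$, and $4k-1\le\binom k2+2k+2$ for all $k\ge3$.
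\end{proof}

\section{A lower bound on the number of minmax-$k$-cut-sets}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Each construction consists of one vertex $z$ and some disjoint stars $A_1,\dots,A_q$ with $\Theta(n)$ leaves each, together with further hyperedges. The star $A_i$ has center $a_i$ and leaf set $L_i$. Star edges have cost $1$ unless stated otherwise. A leaf is \emph{moved} by a partition if it is separated from its center. The $k$-cut-set determines the set of moved leaves.

In each case we specify $\lambda$ and show that it is admissible. We then give feasible partitions that move a prescribed number of arbitrary leaves from each star. These partitions are optimum, so the total number of moved leaves is a lower bound on the exponent. To prove admissibility, we suppose that some $k$-partition has only light parts. We let $U$ denote the union of its $k-1$ parts that avoid $z$. The set $U$ is light as well.

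\mypara{A hypergraph template.}
Choose some subsets of $V-z$, called \emph{blocks}, and a positive \emph{bonus} for each. For each block $R$, add the hyperedge $V\sm R$, with cost equal to its bonus. Let $\lambda$ be the sum of all bonuses. For $Y\subseteq V-z$, let $\sigma(Y)$ be the cost of the star edges in $\delta(Y)$, and let $\beta(Y)$ be the total bonus of the blocks containing $Y$. Then
\[
d(Y)=\lambda+\sigma(Y)-\beta(Y).
\]

We will first specify \emph{main blocks}. Their total bonus on any set $Y$ of at least $k-1$ leaves will be at most $\sigma(Y)$. We then make each set $R$ of exactly $k-1$ leaves a block, with the bonus needed to obtain $\beta(R)=\sigma(R)$, omitting it if that bonus is zero. Now every set of $k-1$ leaves has cut value $\lambda$, and no larger set of leaves is light. Hence $U$ must contain a center and lie inside a main block.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
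Take $q=\lceil(k-1)/2\rceil$ stars. Make each star a main block with bonus $k-2$. If $U\subseteq A_i$ contains $a_i$, then the part containing $a_i$ misses at least $k-2$ leaves of $A_i$, one for each other part in $U$. That part is not light. So $\lambda$ is admissible.

For the feasible partitions, take the part $\{z\}$ and one part for each star, which gives up at most $k-2$ of its leaves. The remaining $\rho=\lfloor(k-1)/2\rfloor$ parts consist of the moved leaves. If $k$ is odd, each of them takes $k-2$ leaves from its own star. If $k$ is even, each takes $k-1$ leaves, which is possible because $\rho(k-1)\le q(k-2)$. In both cases all parts have cut value at most $\lambda$, and $\binom{k-1}2$ leaves are moved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $q=k/2$, $\rho=q-1$, $t=\lfloor(k-2)/8\rfloor\ge1$, and $g=\lfloor(k-16)/32\rfloor\le t$. Give the edges of $A_1$ cost $7$. The main blocks are:
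\begin{itemize}
\item $A_1$, with bonus $7(k-1-t)$;
\item $A_i$ for $1<i<q$, with bonus $k-2$;
\item $A_q\cup L_1$, with bonus $7t$.
\end{itemize}
A subset of $L_1$ receives a bonus of $7(k-1)$ from these blocks, and any other set of leaves receives at most $k-2$. So the template applies.

The case $a_i\in U$ with $i<q$ is excluded as in (i). Suppose that $a_q\in U$. Since $U$ is light, it contains fewer than $t$ leaves of $L_1$. The part containing $a_q$ misses fewer than $7t$ leaves of $L_q$. Thus $U$ consists of at most $8t-1<k-1$ parts, a contradiction. So $\lambda$ is admissible.

For the feasible partitions, take $\{z\}$, one part for each star, and $\rho$ parts of $k-1$ moved leaves each. The part of $a_q$ receives $g$ leaves of $L_1$ and gives up at most $7(t-g)$ of its own leaves. The star $A_1$ gives up at most $k-1-t$ leaves, and every other star at most $k-2$. Then all cut values are at most $\lambda$. The stars can supply $\rho(k-2)+1+6t-7g$ leaves in total, and we need $\rho(k-1)+g$. The supply suffices because $8g\le k/4-4\le6t+1-\rho$. The number of moved leaves is $\binom{k-1}2+g$.
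\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
We may assume that $k\ge5$. Let
\[
q=\Big\lfloor\frac{2(k-1)}3\Big\rfloor,\qquad t=\Big\lfloor\frac{(k-1)(q-1)}{2q}\Big\rfloor,\qquad w=\frac t{q-1},\qquad\lambda=2qw.
\]
Then $t\ge1$ and $2t\le\lambda\le k-1$. Join every two centers by an edge of cost $w$, and join $z$ to every center by an edge of cost $2w$. Consider a set that avoids $z$ and contains exactly $h$ centers. The new edges contribute $h(q+2-h)w$ to its cut value. This equals $\lambda-t$ for $h=1$ and is at least $\lambda$ for $2\le h\le q$.

Hence $U$ contains at most one center. If it contains none, then $|U|<\lambda\le k-1$, which is too small for $k-1$ parts. If it contains $a_i$, then it contains fewer than $t$ leaves of other stars, and the part of $a_i$ misses fewer than $t$ leaves of $L_i$. So $U$ consists of at most $2t-1<k-1$ parts. Thus $\lambda$ is admissible.

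For the feasible partitions, take $\{z\}$ and let each star give up $t$ leaves. Distribute these leaves among the remaining $\rho=k-1-q$ parts, with between $1$ and $2t$ in each. This is possible because $\rho\le q\le2\rho$. The number of moved leaves is $qt=k^2/3-O(k)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $k$, the maximum number of minmax-$k$-cut-sets is $n^{k^2/2-\Theta(k)}$, and they can be enumerated deterministically in time $n^{k^2/2+O(k)}p$. The exact exponent remains open for $k\ge4$. Is it $\binom{k-1}2$ for all odd $k\ge5$? By Theorem~\ref{thm:lower}(ii), it is larger than that for every even $k\ge48$. For graphs, the leading coefficient lies between $1/3$ and $1/2$, and we do not know whether $1/3$ is the truth. Finally, can the term $2k+2$ in the exponent of the run-time be replaced by an absolute constant?

\end{document}
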